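# Nasty Reflexive Groups in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract**

Eklof and Mekler asked whether every dual abelian group $G$ of infinite rank is isomorphic to $\mathbb Z\oplus G$. Göbel and Shelah found reflexive counterexamples under $\diamondsuit_{\aleph_1}$, under CH and under Martin's axiom. We construct them in ZFC, in every infinite cardinality $\lambda$ with $\lambda^{\aleph_0}=\lambda$. Under GCH no other cardinality can occur. In particular there are arbitrarily large reflexive groups, as conjectured by Shelah. In cardinality $2^{\aleph_0}$ the examples can be taken to be pure subgroups of the Baer–Specker group, with a prescribed endomorphism ring modulo the maps of finite rank. The results hold for modules over any countable principal ideal domain which is not a field.

## 1 Introduction

Throughout, $R$ is a countable principal ideal domain which is not a field, and $\mathfrak c=2^{\aleph_0}$. Fix non-zero elements $q_n\in R$ such that $q_0=1$, $q_n$ divides $q_{n+1}$, and every non-zero element of $R$ divides some $q_n$. Then $\bigcap_n q_nR=0$. For $J\subseteq\omega$ and elements $u_n$ of an $R$-module $X$, we call $z\in X$ a *limit* of $\sum_{n\in J}q_nu_n$ in $X$ if
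$$z-\sum_{n\in J,\,n<k}q_nu_n\in q_kX\quad\text{for all }k\in\omega .$$
Homomorphisms preserve limits. We need the following familiar fact, compare [5, Observation 1.1].

**Observation 1.1** *If $r_n\in R$ is non-zero for infinitely many $n$, then there is an infinite $J\subseteq\omega$ such that $\sum_{n\in J}q_nr_n$ has no limit in $R$.*

Indeed, choose an infinite $J_0$ such that $q_{n'}$ does not divide $q_nr_n$ whenever $n<n'$ lie in $J_0$. Distinct subsets of $J_0$ cannot give the same limit, and $R$ is countable.

A module $L$ is *slender* if every homomorphism $\psi:R^\omega\to L$ kills almost all unit vectors. By Observation 1.1, $R$ is slender. If $L$ is slender and $\psi$ kills all unit vectors, then $\psi=0$, see [4, Chapter III].

Write $G^*=\operatorname{Hom}_R(G,R)$. Following Bass [1], $G$ is *torsionless* if the evaluation map $G\to G^{**}$ is injective, and *reflexive* if it is bijective. Let $\operatorname{Fin}G$ be the ideal of those elements of $\operatorname{End}G=\operatorname{End}_RG$ whose image has finite rank.

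Eklof and Mekler [4, first edition, p. 455, Problem 12] asked whether a dual group $G$ of infinite rank must be isomorphic to $\mathbb Z\oplus G$. Göbel and Shelah [5] constructed a reflexive counterexample of cardinality $\aleph_1$ from $\diamondsuit_{\aleph_1}$. In [6] they weakened the hypothesis to CH, and noted that one can arrange $\operatorname{End}G=A\oplus\operatorname{Fin}G$ for any algebra $A$ which is free of countable rank. In [7] they used Martin's axiom to find examples inside $\mathbb Z^\omega$. The question whether ZFC suffices is left open in [5] and [6].

A second problem concerns size. Free groups of measurable rank are not reflexive. Shelah [8] constructed a reflexive group whose cardinality is the first measurable cardinal, and conjectured that there are arbitrarily large reflexive groups. He proved this under additional hypotheses on cardinal arithmetic or pcf theory. Our main result settles both problems.

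**Theorem 1.2** *(ZFC) For every infinite cardinal $\lambda$ there is a reflexive $R$-module $G$ with $|G|=|G^*|=\lambda^{\aleph_0}$ such that $G\not\cong R^n\oplus G$ for all $n\ge1$.*

The range of cardinals cannot be enlarged in ZFC. By Proposition 4.4, under GCH these are the only cardinalities of examples of infinite rank. Under Martin's axiom there is no such example of cardinality $<\mathfrak c$, so the value $\aleph_1$ in [5] cannot be retained. We deduce Theorem 1.2 from a realization theorem.

**Theorem 1.3** *(ZFC) Let $A\neq0$ be an $R$-algebra which is free of rank at most $\mathfrak c$ as an $R$-module. There are $2^{\mathfrak c}$ pairwise non-isomorphic slender reflexive $R$-modules $G$ of cardinality $\mathfrak c$ such that $G$ and $G^*$ embed as pure submodules in $R^\omega$ and*
$$\operatorname{End}G=A\oplus\operatorname{Fin}G .$$
*None of them is isomorphic to $R^n\oplus G$ for any $n\ge 1$.*

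For $A=R$ these modules are essentially indecomposable. One feature of [7] is not recovered: the groups there lie in the $\mathbb Z$-adic closure of $\mathbb Z^{(\omega)}$ in $\mathbb Z^\omega$, and ours do not.

From [5] we take the plan of building $G$ and its dual together, along a chain of bilinear forms of length $\omega_1$, and of killing maps by infinite series. Assigning predictions to the branches of a tree is a simple form of Shelah's black box, see [3]. Disjoint stationary sets are used for a group and its dual in [8], and Lemma 2.4 adapts the argument of Łoś on slender groups.

Our stages have cardinality $\mathfrak c$. A limit stage $\delta$ forces every functional to vanish on one of countably many free summands $F^\delta_t$. These summands depend on $\delta$ through a real $r_\delta$, and this dependence replaces the prediction principle. The large modules are then obtained by tensoring over the algebra of partial injections of $\omega$.

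## 2 Tree Modules

Fix $A$ as in Theorem 1.3. Maps act on the left, and are only $R$-linear unless stated otherwise. Everything said about left $A$-modules applies equally to right $A$-modules.

Let $T=2^{<\omega}$. We identify a *branch* $\eta\in2^\omega$ with the set of its initial segments. By Ramsey's theorem, every infinite subset of $T$ contains an infinite chain or an infinite antichain. An element $v$ of a free $A$-module with a given basis is *unimodular* if one of its coordinates is $1$. It can then replace the corresponding basis element.

**Definition 2.1** *Let $F_t$ $(t\in T)$ be free $A$-modules with given bases, possibly zero, and let $W=\bigoplus_tF_t$. For each branch $\eta$ let $J_\eta\subseteq\omega$ be empty or infinite, and let $v_{\eta,n}\in F_{\eta\restriction n}$ be unimodular for $n\in J_\eta$. Put*
$$y_{\eta,k}=\sum_{n\in J_\eta,\ n\ge k}(q_n/q_k)\,v_{\eta,n}\in\prod_{t\in T}F_t,\qquad K=W+\sum_{\eta,k}Ay_{\eta,k}.$$
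*We call $K$ a* tree module *over $(F_t)$. An $A$-module of cardinality at most $\mathfrak c$ is* tame *if it is the direct sum of a free $A$-module and countably many tree modules.*

Elements of $K$ are functions on $T$, so they have supports and can be restricted to subsets of $T$.

**Lemma 2.2** *Let $K$ be a tree module.*

(i) *$W$ is pure in $K$, the quotient $K/W$ is divisible, and $y_{\eta,0}$ is a limit of $\sum_{n\in J_\eta}q_nv_{\eta,n}$ in $K$.*

(ii) *Restriction to an antichain maps $K$ into $W$. Restriction to a cone $\{s:s\supseteq t\}$ maps $K$ into $K$. Restriction to a branch $\eta$ maps $K$ onto the free $A$-module*
$$K_\eta=\bigoplus_nF_{\eta\restriction n}+\sum_kAy_{\eta,k}.$$

(iii) *For $l\in\omega$ we have $K=K^l\oplus\bigoplus_{|t|<l}F_t$, where $K^l$ is the tree module obtained by restriction to the nodes of length at least $l$.*

**Proof** For $k\le l$ we have
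$$y_{\eta,k}=\sum_{n\in J_\eta,\ k\le n<l}(q_n/q_k)v_{\eta,n}+(q_l/q_k)y_{\eta,l}.\tag{2.1}$$
This gives (i) and (iii), as $W$ is pure in the product. The assertions about restrictions follow because a branch meets an antichain or another branch in a finite set, and lies almost inside or entirely outside any cone.

For freeness, choose bases of the $F_{\eta\restriction n}$ containing $v_{\eta,n}$ when $n\in J_\eta$, and replace each $v_{\eta,n}$ by $y_{\eta,n}$. The resulting set generates $K_\eta$ by (2.1). It is independent, as one sees from the least $n$ occurring in a relation. $\square$

A *null sequence* in a module $X$ is a sequence of non-zero elements such that each $f\in X^*$ kills almost all its terms. A module without null sequences is torsionless.

**Lemma 2.3** *Tame modules have no null sequences.*

**Proof** The property passes to direct sums. Given non-zero elements $x_n$ of a direct sum, either some fixed component is non-zero infinitely often, or a subsequence has pairwise disjoint supports. In the first case use a functional on that component. In the second, add up functionals which detect the individual terms. In particular free $R$-modules have no null sequences.

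Given non-zero elements $x_n$ of a tree module, pick a node $t_n$ in the support of $x_n$. Along a subsequence the $t_n$ are constant, form an antichain, or form a chain. By Lemma 2.2, a restriction map therefore sends infinitely many $x_n$ to non-zero elements of a free $R$-module. $\square$

Fix a sufficiently large regular cardinal $\chi$. An elementary submodel $N\prec H(\chi)$ is *countably closed* if $N^\omega\subseteq N$. It then contains all reals, so each member of $N$ of cardinality at most $\mathfrak c$ is a subset of $N$.

**Lemma 2.4** *Let $N\prec H(\chi)$ be countably closed, $X\in N$ tame, and $L$ slender. Every homomorphism $\psi:X^*\cap N\to L$ has image of finite rank. If $L=R$, then $\psi$ is evaluation at an element of $X$.*

**Proof** We show that $\psi(f)=\psi(f\rho)$ for all $f$, where $\rho\in N$ is a projection of $X$ onto a free $R$-summand of finite rank. Both assertions follow, since the dual of that summand is contained in $N$.

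Suppose that $(\pi_t)_{t\in T}\in N$ is a family of commuting projections of $X$ with the following properties. If $s\subseteq t$, then $\pi_s\pi_t=\pi_t$. If $s,t$ are incomparable, then $\pi_s\pi_t=0$. For any antichain $Z$, each element of $X$ is killed by almost all $\pi_t$ with $t\in Z$.

For an infinite antichain $\{t_n\}$ and $f_n\in X^*\cap N$ we then have a homomorphism
$$R^\omega\longrightarrow X^*\cap N,\qquad (r_n)\longmapsto\sum_nr_nf_n\pi_{t_n}.\tag{2.2}$$
By slenderness, the set of those $t$ with $\psi(f\pi_t)\ne0$ for some $f$ contains no infinite antichain. It is closed under initial segments, so it is contained in a non-empty finite union $U$ of branches. Let $Z$ be the antichain of minimal nodes outside $U$, and put $\rho_U=1-\sum_{t\in Z}\pi_t\in N$. Apply (2.2) to $Z$ with all $f_n=f$. The composite with $\psi$ kills all unit vectors and hence is zero. Thus
$$\psi(f)=\psi(f\rho_U)\quad\text{for all }f\in X^*\cap N.$$

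We use this in two situations.

(a) $X$ is a direct sum of at most $\mathfrak c$ modules. Index the summands by distinct branches, and let $\pi_t$ project onto those whose index extends $t$. Then $\rho_U$ projects onto finitely many summands.

(b) $X$ is a tree module and $\pi_t$ is restriction to the cone above $t$. Then $\rho_U$ is restriction to $U$. Its image embeds in a finite direct sum of modules $K_\eta$, so it is $R$-free.

By elementarity, the decompositions needed can be chosen in $N$. Apply (a) to $X$, then (b) to each of the finitely many remaining tree modules, and finally (a) to an $R$-basis of the resulting free summand. This produces $\rho$. $\square$

**Killing-Lemma 2.5** *Let $X=C\oplus W$ have cardinality at most $\mathfrak c$, where $C$ is tame and $W=\bigoplus_{t\in T}F_t$ is as in Definition 2.1. There is a tree module $K$ over $(F_t)$ with the following property. Whenever $v_t\in F_t$ is unimodular and $u_t\in X\setminus Av_t$ for every $t\in T$, there is a branch $\eta$ such that $v_{\eta,n}=v_{\eta\restriction n}$ for $n\in J_\eta$ and*
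$$\sum_{n\in J_\eta}q_nu_{\eta\restriction n}\quad\text{has no limit in }C\oplus K.$$

**Proof** There are at most $\mathfrak c$ families $(v_t,u_t)_{t\in T}$, and we treat them in a recursion of length at most $\mathfrak c$. At each step we fix the data of at most two branches. At the end we put $J_\eta=\emptyset$ for all remaining branches.

For the current family choose a branch $\eta$ whose data are not yet fixed. Write $v_n=v_{\eta\restriction n}$ and $u_n=u_{\eta\restriction n}$. We will put $v_{\eta,n}=v_n$ and must choose $J_\eta$. Consider the following maps on $X$: projection onto $C$, and projection onto $W$ followed by restriction to an antichain or to a branch $\zeta\neq\eta$.

*Case 1: one of these maps $\rho$ satisfies $\rho(u_n)\ne0$ for infinitely many $n$.* If $\rho$ is restriction to a branch $\zeta$ whose data are not yet fixed, put $J_\zeta=\emptyset$. Whatever choices are made later, $\rho$ will extend to a map from $C\oplus K$ into a tame module $L$ which is already known, namely $C$, $W$ or $K_\zeta$. By Lemma 2.3 there is $f\in L^*$ with $f\rho(u_n)\ne0$ for infinitely many $n$. Choose $J_\eta$ by Observation 1.1 so that $\sum_{n\in J_\eta}q_nf\rho(u_n)$ has no limit in $R$. Then $\sum_{n\in J_\eta}q_nu_n$ has none in $C\oplus K$.

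*Case 2: otherwise.* Then almost all $u_n$ lie in $W$. Each node belongs to the support of only finitely many $u_n$, because singletons are antichains. Moreover, almost all $u_n$ are supported on $\eta$. If not, we could select infinitely many nodes outside $\eta$ from the supports of distinct $u_n$. They would contain an infinite chain or antichain, and Case 1 would apply.

We can therefore choose an infinite $J_\eta$ such that for $n\in J_\eta$ we have $u_n\in W$ and the finite sets
$$E_n=\operatorname{supp}(u_n)\cup\{\eta\restriction n\}$$
are pairwise disjoint subsets of $\eta$. Suppose that $z\in C\oplus K$ is a limit of $\sum_{n\in J_\eta}q_nu_n$. Comparing components, we see that $z\in K_\eta$ and that its restriction to $E_n$ is $q_nu_n$. By (2.1),
$$q_kz=w+ay_{\eta,0}$$
for some $k\in\omega$, $w\in W$ and $a\in A$. Restricting to $E_n$ for large $n\in J_\eta$ gives $q_ku_n=av_n$. But $Av_n$ is a summand of the torsion-free module $X$, so $u_n\in Av_n$, a contradiction. $\square$

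The last lemma of this section relates endomorphism rings to the problem of Eklof and Mekler.

**Lemma 2.6** *If $X$ is torsion-free and $\operatorname{End}X=B\oplus\operatorname{Fin}X$ for a unital subalgebra $B$, then $X\not\cong R^n\oplus X$ for $n\ge1$.*

**Proof** An isomorphism would give endomorphisms $\sigma,\tau$ such that $\tau\sigma=1$ and $1-\sigma\tau$ is a projection of rank $n$. Then $\sigma$ is invertible modulo $\operatorname{Fin}X$, so its component $b\in B$ is a unit of $B$. Hence $b^{-1}\sigma=1+f$ is injective, with $f$ of finite rank. Over the quotient field of $R$, an injective map of this form is surjective. This contradicts the fact that the cokernel of $\sigma$ has rank $n$. $\square$

## 3 Construction of the Reflexive Modules

We build continuous chains $(G_\alpha)_{\alpha<\omega_1}$ of left $A$-modules and $(H_\alpha)_{\alpha<\omega_1}$ of right $A$-modules, all of cardinality at most $\mathfrak c$. They carry compatible $R$-bilinear forms
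$$\Phi:G_\alpha\times H_\alpha\longrightarrow R,\qquad \Phi(ag,h)=\Phi(g,ha)\quad(a\in A).$$
Each $G_\alpha$ will be the union of an ascending sequence of $A$-submodules $G_{\alpha,n}$, and likewise for $H_\alpha$. For fixed $n$ these also form continuous chains in $\alpha$. The two sides are treated symmetrically, and we usually describe only the left one.

Fix the following objects.

* An $R$-basis $(b_i)_{i\in I}$ of $A$.
* A partition of the countable limit ordinals into stationary sets $S_m,S'_m$ $(m\in\omega)$.
* For each countable limit ordinal $\delta$, a strictly increasing sequence of successor ordinals $\delta(n)$ with supremum $\delta$.
* Pairwise distinct reals $r_\delta\in2^\omega$, one for each such $\delta$.
* An almost disjoint family of $\mathfrak c$ infinite subsets of $\omega$, divided into $\aleph_1$ parts of size $\mathfrak c$.

We will introduce free *generators* $x$, each with a *type* in $\omega$ and an associated number $n(x)$. To each pair $(x,i)$ with $i\in I$ we assign its own member $D(x,i)$ of the almost disjoint family, using a fresh part at each stage. We write $1_D$ for the characteristic function of $D$.

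**The start.** Let $G_0=\bigoplus_{k\in\omega}Ae_k$ and $H_0=\bigoplus_{k\in\omega}e'_kA$. The generators $e_k,e'_k$ have type $k$, and $n(e_k)=n(e'_k)=k$. Put $G_{0,n}=\bigoplus_{k\le n}Ae_k$. For every left generator $x$, now and later, we require
$$\Phi(b_ix,e'_k)=1_{D(x,i)}(k)\qquad(i\in I,\ k>n(x)),\tag{3.1}$$
and symmetrically for right generators. Together with $\Phi(Ae_k,e'_kA)=0$, these conditions define $\Phi$ on $G_0\times H_0$.

**The step from a non-limit ordinal $\alpha$.** (We count $0$ as a non-limit ordinal.) Choose a countably closed $N_\alpha\prec H(\chi)$ of cardinality $\mathfrak c$. It is to include all earlier $N_\beta$ and to contain $A$ and the modules and forms constructed so far. We obtain $G_{\alpha+1}$ by adding free summands $Ax$ to $G_\alpha$. The new generators $x$, said to have *level* $\alpha$, are of two kinds. Each comes with a functional $f_x$ on $H_{\alpha,n(x)}$.

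(a) For each $n\in\omega$ and $f\in H_{\alpha,n}^*\cap N_\alpha$, add $\mathfrak c$ generators $x$ of type $0$ with $n(x)=n$ and $f_x=f$.

(b) For each $m,j\in\omega$, $t\in T$, non-limit $\beta\le\alpha$, and $g\in G_{\alpha,m}$ with $\Phi(g,H_{\beta,|t|})=0$, add a *marker*
$$x=x(\alpha,m,\beta,t,g,j)$$
of type $m$, with $n(x)=|t|$ and $f_x=0$.

By Corollary 3.2(i) below, $f_x$ extends to $H_\alpha$ in such a way that $f_x(e'_kb_i)=1_{D(x,i)}(k)$ for $k>n(x)$. Put $\Phi(ax,h)=f_x(ha)$ for $h\in H_\alpha$, so that (3.1) holds. Construct $H_{\alpha+1}$ symmetrically, and let the new left and right summands be orthogonal to each other. Obtain $G_{\alpha+1,n}$ from $G_{\alpha,n}$ by adding the new summands of type at most $n$.

**The step from a limit ordinal $\delta\in S_m$.** For $t\in T$ consider all markers $x=x(\alpha,m,\delta(|t|),t,g,j)$ with $\alpha<\delta$. Let $F^\delta_t$ be the $A$-module generated by the corresponding elements
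$$w^\delta_x=x+r_\delta(j)\,g.\tag{3.2}$$
Then
$$F_t^\delta\subseteq G_{\delta,m},\qquad \Phi(F^\delta_t,H_{\delta(|t|),|t|})=0.\tag{3.3}$$
By Corollary 3.2(iii), the elements (3.2) form a basis of $F_t^\delta$, and $G_\delta=C\oplus\bigoplus_tF_t^\delta$ with $C$ tame. Let $K_\delta$ be the tree module given by the Killing-Lemma, and put
$$G_{\delta+1}=C\oplus K_\delta,\qquad H_{\delta+1}=H_\delta.$$
Put $G_{\delta+1,n}=G_{\delta,n}+K_\delta$ for $n\ge m$. The other $G_{\delta,n}$ and all $H_{\delta,n}$ are left unchanged. We say that $K_\delta$ has type $m$.

By (3.3), each $h\in H_\delta$ is orthogonal to all but finitely many $F_t^\delta$. So $\Phi$ extends by the formula $\Phi(y,h)=\sum_t\Phi(y(t),h)$ for $y\in K_\delta$.

For $\delta\in S'_m$ we interchange the two sides.

The decompositions just quoted are proved simultaneously with the construction. Suppose that stage $\alpha$ has been reached. A *selection* assigns to each limit ordinal $\delta\le\alpha$ a number $l(\delta)$ so that the sets $\{\delta(n):n\ge l(\delta)\}$ are pairwise disjoint. Any two of the countably many ladders have finite intersection. Hence selections exist, and we may demand $l(\delta)=0$ for one given $\delta$. Increasing the values of a selection gives another selection.

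Given $l$, say that $\delta\in S_m$, $\delta\le\alpha$, *claims* the markers $x(\gamma,m,\delta(|t|),t,g,j)$ with $\gamma<\delta$ and $|t|\ge l(\delta)$. No marker is claimed twice. Put $\tilde x=w_x^\delta$ if $\delta$ claims $x$, and $\tilde x=x$ for all other generators. We give $A\tilde x$ the type of $x$.

**Lemma 3.1** *For $\gamma\le\alpha$, the module $G_\gamma$ is the direct sum of*

* *the modules $K_\delta^{l(\delta)}$ with $\delta<\gamma$ and $\delta\in\bigcup_mS_m$, and*
* *the modules $A\tilde x\cong A$, where $x$ is some $e_k$ or a generator of level $<\gamma$ which is not claimed by any $\delta<\gamma$.*

*The sum of those summands which have type at most $n$ is $G_{\gamma,n}$.*

**Proof** We use induction on $\gamma$. If $x$ has level $\gamma$ and type $m$, then $\tilde x-x\in G_{\gamma,m}$. So a step from a non-limit ordinal amounts to a triangular change of basis which respects types.

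At a step from $\delta\in S_m$, the summands $A\tilde x$ claimed by $\delta$ add up to $\bigoplus_{|t|\ge l(\delta)}F^\delta_t$. By Lemma 2.2(iii),
$$G_{\delta+1}=G_\delta+K_\delta^{l(\delta)},\qquad G_\delta\cap K_\delta^{l(\delta)}=\bigoplus_{|t|\ge l(\delta)}F^\delta_t .$$
So these summands are replaced by $K_\delta^{l(\delta)}$ and the others are unchanged. The statement on types follows from (3.3). A step from $\delta\in S_m'$ changes nothing on the left.

If $\gamma$ is a limit, any finitely many summands listed for $\gamma$ are listed for all sufficiently large $\gamma'<\gamma$. Hence their sum is direct. Conversely, each summand listed for some $\gamma'<\gamma$ is contained in one of the same type listed for $\gamma$. $\square$

**Corollary 3.2** (i) *$G_\alpha$ and $G_{\alpha,n}$ are tame, and $G_{\alpha,n}\oplus\bigoplus_{k>n}Ae_k$ is a summand of $G_\alpha$.*

(ii) *If $\beta\le\alpha$ is a non-limit ordinal, then $G_\beta$ is a summand of $G_\alpha$, and $G_{\beta,n}$ is a summand of $G_{\alpha,n}$.*

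(iii) *If $\delta\in S_m$, then $G_\delta=C\oplus\bigoplus_tF^\delta_t$ with $C$ tame and $e_0\in C$, and the elements (3.2) form a basis of $F_t^\delta$.*

**Proof** Part (i) is immediate. For (ii) choose $l$ with $\delta(l(\delta))\ge\beta$ for all $\delta>\beta$. These $\delta$ claim no generator of level $<\beta$, so every summand listed for $\beta$ is listed for $\alpha$. For (iii) take $\alpha=\delta$ and $l(\delta)=0$. $\square$

The construction is now complete. Put
$$G=\bigcup_\alpha G_\alpha,\qquad H=\bigcup_\alpha H_\alpha,\qquad N=\bigcup_\alpha N_\alpha,\qquad G_{(m)}=\bigcup_\alpha G_{\alpha,m}.$$
Then $|G|=|H|=\mathfrak c$, and $N\prec H(\chi)$ is countably closed. From now on $\beta$ denotes a countable non-limit ordinal, and we write
$$G^m_{\beta,n}=\{g\in G_{(m)}:\Phi(g,H_{\beta,n})=0\}.$$

**Lemma 3.3** (i) *A series with terms in $G_\beta$ which has a limit in $G$ has a limit in $G_\beta$.*

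(ii) *The map $\iota:G\to R^\omega$, $g\mapsto(\Phi(g,e'_k))_k$, is a pure embedding. In particular $\Phi$ is non-degenerate.*

(iii) *$G$ is slender.*

(iv) *$\Phi$ induces an isomorphism $G_{(m)}/G^m_{\beta,n}\cong H_{\beta,n}^*\cap N$.*

(v) *If $h\in H$ and $\Phi(G_{(0)},h)=0$, then $h=0$.*

**Proof** (i) Each $G_\alpha$ is pure in $G$ by Lemma 2.2(i). Hence a limit in $G$ is a limit in some $G_\alpha$ with $\alpha\geq\beta$. Project onto the summand $G_\beta$.

(ii) Let $p$ be a prime of $R$, and suppose $\iota(g)\in pR^\omega$. By Lemma 2.2(i), the quotient of $G$ by the $A$-span of the generators is divisible. Thus
$$g=\sum r_{x,i}\,b_ix+pg'$$
with a finite sum over distinct pairs $(x,i)$. By (3.1) and almost disjointness, $p$ divides every $r_{x,i}$. So $g\in pG$. It follows that $\ker\iota$ is divisible, and it is zero because each $G_\alpha$ is pure and torsionless. Purity of the image follows too. The same argument applies to $H$.

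(iii) Suppose that $\psi:R^\omega\to G$ maps the unit vectors to elements $u_n$, infinitely many of which are non-zero. All $u_n$ lie in some $G_\beta$. By Lemma 2.3 and Observation 1.1, some series $\sum_{n\in J}q_nu_n$ has no limit in $G_\beta$. But the corresponding series of unit vectors has a limit in $R^\omega$. This contradicts (i).

(iv) If $g\in G_\alpha$ for a non-limit $\alpha\ge\beta$, then $g\in N_\alpha$, so the functional induced by $g$ on $H_{\beta,n}$ lies in $N_\alpha$. Conversely, let $f\in H_{\beta,n}^*\cap N_\alpha$ with $\alpha\ge\beta$. By Corollary 3.2(ii) and elementarity, $f$ has an extension in $H_{\alpha,n}^*\cap N_\alpha$. This is induced by a generator of kind (a), which has type $0$.

(v) Let $0\neq h\in H_{\beta,n}$. By (ii), $\Phi(g,h)\ne0$ for some $g\in G$. By (iv), an element of $G_{(0)}$ induces the same functional on $H_{\beta,n}$ as $g$ does. $\square$

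**Lemma 3.4** *Let $\delta\in S_m$.*

(i) *For each $\theta\in\operatorname{End}G$ there is $t\in T$ such that $\theta(v)\in Av$ for all unimodular $v\in F^\delta_t$ with $\theta(v)\in G_\delta$.*

(ii) *Each $\varphi\in G^*$ vanishes on some $F^\delta_t$.*

**Proof** If (i) fails, choose a counterexample $v_t$ for every $t$, and put $u_t=\theta(v_t)$. For the branch $\eta$ given by the Killing-Lemma, $\theta(y_{\eta,0})$ is a limit in $G$ of $\sum_{n\in J_\eta}q_nu_{\eta\restriction n}$. By Lemma 3.3(i) this series has a limit in $G_{\delta+1}$, a contradiction.

For (ii) apply (i) to $\theta(g)=\varphi(g)e_0$. Since $Re_0\cap F_t^\delta=0$, the functional $\varphi$ kills all unimodular elements of $F_t^\delta$. These generate $F_t^\delta$ additively, because $aw=(w'+aw)-w'$ for distinct basis elements $w,w'$. $\square$

The next lemma is where the reals $r_\delta$ are used. By a *small model* we mean a countable $M\prec H(\chi')$, with $\chi'$ sufficiently large and regular, which contains the whole construction. Since $S_m$ is stationary, any given object lies in a small model with $M\cap\omega_1\in S_m$.

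**Lemma 3.5** *Let $M$ be a small model with $\delta=M\cap\omega_1\in S_m$, and let $t\in T$. Let $\sigma\in M$ be a homomorphism defined on $G$ which kills all those basis elements of $F_t^\delta$ that lie in $M$. Then $\sigma$ vanishes on $G^m_{\delta(|t|),|t|}$.*

**Proof** Put $\beta=\delta(|t|)$ and $n=|t|$. Both belong to $M$. If the assertion fails, there is $g\in M\cap G^m_{\beta,n}$ with $\sigma(g)\neq0$. Choose a non-limit $\alpha\in M$ with $\alpha\ge\beta$ and $g\in G_{\alpha,m}$. The sequence of markers $x_j=x(\alpha,m,\beta,t,g,j)$ belongs to $M$. Each $x_j+r_\delta(j)g$ is a basis element of $F_t^\delta$ lying in $M$, so
$$\sigma(x_j)=-r_\delta(j)\,\sigma(g)\qquad(j\in\omega).$$
Thus $r_\delta$ is the characteristic function of $\{j:\sigma(x_j)\ne0\}$, and $r_\delta\in M$. As the map $\delta\mapsto r_\delta$ is injective and lies in $M$, we get $\delta\in M$, which is false. $\square$

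**Lemma 3.6** *For $\theta\in\operatorname{End}G$ and $m\in\omega$ there are $a\in A$, $\beta$ and $n$ such that $\theta-a$ vanishes on $G^m_{\beta,n}$.*

**Proof** Take a small model $M\ni\theta$ with $\delta=M\cap\omega_1\in S_m$, and choose $t$ by Lemma 3.4(i). We have $\theta(G\cap M)\subseteq G\cap M\subseteq G_\delta$. So $\theta(w)=a_ww$ with $a_w\in A$ for each of the infinitely many basis elements $w$ of $F^\delta_t$ in $M$. For two distinct such elements, $w+w'$ is unimodular and lies in $M$, which forces $a_w=a_{w'}$. The common value $a$ is definable from $\theta$ and $w$, so it belongs to $M$. Apply Lemma 3.5 to $\theta-a$. $\square$

**Corollary 3.7** *$\Phi$ induces isomorphisms $H\cong G^*$ and $G\cong H^*$, so $G$ and $H$ are reflexive. If $\varphi\in G^*$ vanishes on $G^0_{\beta,n}$, then it is induced by an element of $H_{\beta,n}$.*

**Proof** Let $\varphi\in G^*$ and $m\in\omega$. Apply Lemma 3.6 to $\theta(g)=\varphi(g)e_0$. The module $G^m_{\beta,n}$ contains infinitely many markers, and a non-zero $a\in A$ has infinite rank on their span. As $\theta$ has rank at most one, $a=0$. So $\varphi$ vanishes on $G^m_{\beta,n}$.

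By Lemma 3.3(iv) and Lemma 2.4, there is $h_m\in H_{\beta,n}$ with $\varphi=\Phi(\,\cdot\,,h_m)$ on $G_{(m)}$. By Lemma 3.3(v), all $h_m$ are equal. Hence $\varphi=\Phi(\,\cdot\,,h_0)$ on $G$. If $\varphi$ vanishes on a given $G^0_{\beta,n}$, we may use this pair $(\beta,n)$ for $m=0$, which proves the last assertion.

The map $H\to G^*$ is injective by Lemma 3.3(ii). By symmetry $G\to H^*$ is also an isomorphism. Under these identifications the evaluation maps are identities. $\square$

**Proof of Theorem 1.3.** The module $G$ is reflexive and slender, and $G$ and $G^*\cong H$ embed purely in $R^\omega$. A non-zero $a\in A$ has infinite rank on $G_0$, so $A$ embeds in $\operatorname{End}G$ and meets $\operatorname{Fin}G$ trivially.

Let $\theta\in\operatorname{End}G$. By Lemma 3.6, some $\sigma=\theta-a$ vanishes on some $G^0_{\beta,n}$. By Lemma 3.3(iii), (iv) and Lemma 2.4, $V=\sigma(G_{(0)})$ has finite rank. Hence
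$$V^\perp=\{h\in H:\Phi(V,h)=0\}$$
has finite corank in $H$. For $h\in V^\perp$, the functional $\Phi(\sigma(\cdot),h)$ vanishes on $G_{(0)}$. It is therefore zero, by Corollary 3.7 and Lemma 3.3(v). So $\sigma(G)$ embeds in $(H/V^\perp)^*$ and has finite rank. This proves $\operatorname{End}G=A\oplus\operatorname{Fin}G$, and Lemma 2.6 applies.

It remains to count. Reserve one part $\mathcal D_0$ of the almost disjoint family for the left generators of level $0$. For any $\mathcal X\subseteq\mathcal D_0$ of cardinality $\mathfrak c$, we may run the construction so that exactly the members of $\mathcal X$ are used for them.

Fix a prime $p$. The image of $\iota(G)$ in $(R/pR)^\omega/(R/pR)^{(\omega)}$ is spanned by the classes of those $1_D$ which are used for left generators. By almost disjointness this image determines $\mathcal X$. We thus obtain $2^{\mathfrak c}$ distinct submodules $\iota(G)$ of $R^\omega$. Each is isomorphic to at most $|\operatorname{Hom}(G,R^\omega)|=|G^*|^{\aleph_0}=\mathfrak c$ of them. So there are $2^{\mathfrak c}$ isomorphism types. $\square$

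## 4 Reflexive Modules of Arbitrary Size

Let $\lambda$ be an infinite cardinal. Write $\operatorname{Inj}(X,X')$ for the set of injective partial maps from $X$ to $X'$, including the empty map. Consider the free $R$-modules
$$A=R[\operatorname{Inj}(\omega,\omega)],\quad Y=R[\operatorname{Inj}(\omega,\lambda)],\quad Y'=R[\operatorname{Inj}(\lambda,\omega)],\quad B=R[\operatorname{Inj}(\lambda,\lambda)].$$
Composition makes $A$ and $B$ algebras, $Y$ a $(B,A)$-bimodule and $Y'$ an $(A,B)$-bimodule. It also gives a product $Y'\times Y\to A$. Since $\omega\subseteq\lambda$, we may regard $Y'$ as a subset of $B$.

The algebra $A$ has rank $\mathfrak c$. Let $G,H,\Phi$ be constructed for it as in Section 3, and put
$$\mathbf G=Y\otimes_AG,\qquad \mathbf H=H\otimes_AY',\qquad \mathbf\Phi(y\otimes g,\,h\otimes y')=\Phi((y'y)g,h).$$

Let $\mathcal E$ be the family of countable sets $E$ with $\omega\subseteq E\subseteq\lambda$. Let $p_E\in B$ be the identity map of $E$. If $d:\omega\to E$ is a bijection, then $d^{-1}d=1$ and $dd^{-1}=p_E$. Hence
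$$G\longrightarrow p_E\mathbf G,\quad g\mapsto d\otimes g,\qquad\qquad H\longrightarrow\mathbf Hp_E,\quad h\mapsto h\otimes d^{-1}\tag{4.1}$$
are isomorphisms, and they carry $\Phi$ to $\mathbf\Phi$.

Members of $\operatorname{Inj}(\omega,\lambda)$ have countable range. Members of $\operatorname{Inj}(\lambda,\omega)$ have countable domain, because they are injective. Consequently every countable subset of $Y$ lies in some $p_EY=dA$. Likewise every countable subset of $\mathbf G$ lies in some $p_E\mathbf G$, and every countable subset of $\mathbf H$ lies in some $\mathbf Hp_E$. In particular $\mathbf G$ and $\mathbf H$ are torsion-free and $\mathbf\Phi$ is non-degenerate.

**Lemma 4.1** *Let $b_E\in B$ $(E\in\mathcal E)$ satisfy $p_Eb_{E'}p_E=b_E$ whenever $E\subseteq E'$. Then there is $b\in B$ with $p_Ebp_E=b_E$ for all $E$. If all $b_E$ lie in $Y'$, we can take $b\in Y'$.*

**Proof** For a partial injection $s$ we have $p_Esp_E=s\cap(E\times E)$. So the number of partial injections occurring in $b_E$ is non-decreasing in $E$. Every countable subfamily of $\mathcal E$ has an upper bound. Hence this number is bounded, and is constant above some $E_0$.

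For $E_0\subseteq E\subseteq E'$, restriction therefore matches the terms of $b_{E'}$ bijectively with those of $b_E$, preserving coefficients. The union of each family of matching terms is a partial injection of $\lambda$. These unions, with the same coefficients, give $b$. $\square$

**Lemma 4.2** *If $X$ is a tame right $A$-module and $\psi:Y\to X$ is $A$-linear, then there is $E\in\mathcal E$ with $\psi(y)=\psi(p_Ey)$ for all $y\in Y$.*

**Proof** The conclusion persists when $E$ is enlarged, and $X$ embeds in a countable product of free $A$-modules. So we may assume that $X$ is free. Since each countable subset of $Y$ lies in a cyclic $A$-submodule, $\psi(Y)$ involves only finitely many basis elements. So we may assume $X=A$.

For $E\in\mathcal E$ choose a bijection $d:\omega\to E$ and put $b_E=\psi(d)d^{-1}\in Y'$. If $E\subseteq E'$ and $d'$ is the bijection chosen for $E'$, then
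$$b_{E'}p_E=\psi(d')(d'^{-1}d)d^{-1}=\psi(d)d^{-1}=b_E .$$
Lemma 4.1 gives $b\in Y'$ with $bp_E=b_E$ for all $E$. For $y\in p_EY$ we get $by=\psi(d)(d^{-1}y)=\psi(y)$. Thus $\psi(y)=by$ on all of $Y$. Take $E$ to contain the domains of the finitely many terms of $b$. $\square$

**Lemma 4.3** *$\mathbf\Phi$ induces isomorphisms $\mathbf H\cong\mathbf G^*$ and $\mathbf G\cong\mathbf H^*$.*

**Proof** By symmetry and non-degeneracy it suffices to represent a given $\varphi\in\mathbf G^*$. By Corollary 3.7, the formula
$$\Phi(g,\psi(y))=\varphi(y\otimes g)$$
defines an $A$-linear map $\psi:Y\to H$. We claim that its image lies in some $H_{\beta,n}$.

Take a small model $M$ containing $\lambda$ and $\psi$, with $\delta=M\cap\omega_1\in S_0$. Let $d:\omega\to M\cap\lambda$ be a bijection. By Lemma 3.4(ii), $\Phi(F_t^\delta,\psi(d))=0$ for some $t$. Put $\beta=\delta(|t|)$ and $n=|t|$.

Let $s\in M\cap\operatorname{Inj}(\omega,\lambda)$. Its range is contained in $M$, so $s=da$ with $a=d^{-1}s\in A$. As $F_t^\delta$ is an $A$-submodule, $\psi(s)=\psi(d)a$ is also orthogonal to $F^\delta_t$. Moreover $\psi(s)\in M$. By Lemma 3.5 it is orthogonal to $G^0_{\beta,n}$, and Corollary 3.7 yields $\psi(s)\in H_{\beta,n}$. Since $\beta,n\in M$, elementarity gives this for every $s\in\operatorname{Inj}(\omega,\lambda)$. The claim follows.

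The module $H_{\beta,n}$ is tame, so Lemma 4.2 provides $E\in\mathcal E$ with $\psi(y)=\psi(p_Ey)$ for all $y$. For a bijection $d:\omega\to E$ we obtain
$$\varphi(y\otimes g)=\Phi\bigl(g,\psi(d)(d^{-1}y)\bigr)=\mathbf\Phi\bigl(y\otimes g,\ \psi(d)\otimes d^{-1}\bigr).\qquad\square$$

**Proof of Theorem 1.2.** By Lemma 4.3, $\mathbf G$ is reflexive with dual $\mathbf H$. We have $|Y|=\lambda^{\aleph_0}\ge\mathfrak c$, and (4.1) shows that $y\mapsto y\otimes e_0$ is injective. Hence $|\mathbf G|=\lambda^{\aleph_0}$, and similarly $|\mathbf H|=\lambda^{\aleph_0}$. By Lemma 2.6 it now suffices to prove
$$\operatorname{End}\mathbf G=B\oplus\operatorname{Fin}\mathbf G .$$

Under (4.1), the action of $A$ on $G$ corresponds to that of $dAd^{-1}=p_EBp_E$ on $p_E\mathbf G$. So non-zero elements of $p_EBp_E$ have infinite rank. If $0\ne b\in B$, then $p_Ebp_E\neq0$ for some $E$, and hence $b$ has infinite rank as well.

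Let $\theta\in\operatorname{End}\mathbf G$. Since $\operatorname{End}G=A\oplus\operatorname{Fin}G$, for each $E\in\mathcal E$ there is a unique $b_E\in p_EBp_E$ such that $p_E\theta p_E-b_E$ has finite rank. By uniqueness, these elements satisfy the hypothesis of Lemma 4.1. So there is $b\in B$ such that $p_E(\theta-b)p_E$ has finite rank for every $E$.

If $\theta-b$ had infinite rank, countably many elements would witness this. They and their images would lie in a single $p_E\mathbf G$, a contradiction. Thus $\theta-b\in\operatorname{Fin}\mathbf G$. $\square$

**Remark.** For $\lambda>\mathfrak c$ the module $\mathbf G$ has many summands $p_E\mathbf G$ of infinite rank and infinite corank. One cannot expect essentially indecomposable examples of all sizes: by [7, Theorem 1.1], a dual group whose cardinality is at least a supercompact cardinal $\kappa$ has summands of arbitrarily large cardinality below $\kappa$.

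We close by showing that the cardinalities in Theorem 1.2 are best possible. Let $\mathfrak p$ be the pseudo-intersection number. The argument is elementary and of a familiar kind; see [2] for related uses of cardinal characteristics.

**Proposition 4.4** *Let $X$ be a torsionless $R$-module of infinite rank. Suppose that $|X|<\mathfrak p$, or that $|X|$ is a strong limit cardinal of cofinality $\omega$. Then $R^{(\omega)}$ is a summand of $X$, and so $X\cong R\oplus X$.*

**Proof** It suffices to find non-zero $f_n\in X^*$ such that each $x\in X$ is killed by almost all $f_n$. The image of $(f_n):X\to R^{(\omega)}$ is then free of infinite rank, and splits off.

If $|X|<\mathfrak p$, take a countable submodule $V\subseteq X^*$ of infinite rank. The sets
$$\{f\in V\setminus\{0\}:f(x)=0\}\qquad(x\in X)$$
have infinite finite intersections. Enumerate an infinite pseudo-intersection of them as $(f_n)$.

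In the other case we may assume that $X$ is uncountable. Write it as an ascending union of infinite sets $X_n$ of smaller cardinality. Some non-zero $f_n\in X^*$ vanishes on $X_n$. Otherwise $|X^*|\le2^{|X_n|}$, and hence $|X|\le|X^{**}|\le 2^{2^{|X_n|}}<|X|$. $\square$

Under GCH, an infinite cardinal $\lambda$ with $\lambda^{\aleph_0}>\lambda$ is a strong limit of cofinality $\omega$. In that case, a reflexive module $G$ of infinite rank and cardinality $\lambda$ with $G\not\cong R\oplus G$ exists if and only if $\lambda^{\aleph_0}=\lambda$. Under Martin's axiom $\mathfrak p=\mathfrak c$, so there is none of cardinality less than $\mathfrak c$. In particular, the existence of an example of cardinality $\aleph_1$ is independent of ZFC.
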